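# A short proof of the Kaad–Nest formula for joint torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaad and Nest expressed the joint torsion of holomorphic functions of a commuting tuple of operators as a product of tame symbols. Their proof rests on two earlier papers, one on determinant line bundles of Fredholm complexes and one on a local index theorem. We give a short proof that uses neither. The main point is that, when the Koszul complex is perturbed to an acyclic one, the two determinants to be compared contain the same finite-dimensional singular factor, which cancels. The method also proves their conjectured formula for the localized joint torsion.

## 1. Introduction

All complexes are cochain complexes over $\mathbb C$ of finite length, and all maps between Hilbert spaces are bounded. A complex is *Fredholm* if its cohomology is finite-dimensional. Superscripts $\pm$ denote even and odd parts, and $\chi(V)=\dim V^+-\dim V^-$.

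Let $A=(A_1,\dots,A_n)$ be a commuting tuple on a Hilbert space $\mathcal H$. Write $K(A)$ for its Koszul complex, placed in degrees $-n,\dots,0$, and $H(A)$ for its cohomology. When $K(A)$ is Fredholm, put $\operatorname{Ind}A=\chi(H(A))$. The Taylor spectrum $\operatorname{Sp}A$ consists of those $\mu\in\mathbb C^n$ for which $K(A-\mu)$ is not acyclic. The essential spectrum $\operatorname{Sp}_eA$ consists of those for which it is not Fredholm.

Let $F=(h,f,g)$ be a holomorphic map from an open subset of $\mathbb C^n$ to $\mathbb C^{n-1}\times\mathbb C\times\mathbb C$. Write $Z(\varphi)$ for the zero set of a map $\varphi$, and $m_\mu(\varphi)=\dim\mathcal O_\mu/(\varphi)$ for the multiplicity of an isolated zero. Put $\Sigma(F)=Z(h,f)\cup Z(h,g)$. If $\Sigma(F)\cap U$ is finite and $F$ has no zero in $U$, put

$$
Q_U(F)=\frac{\prod_{\mu\in Z(h,g)\cap U}f(\mu)^{m_\mu(h,g)}}{\prod_{\nu\in Z(h,f)\cap U}g(\nu)^{m_\nu(h,f)}} .
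$$

The joint torsion $\operatorname{JT}$ is defined in Section 2.

**Theorem 1** (Kaad–Nest [KN, Theorems 1.1 and 1.2]).

**(a)** *Let $U\subset\mathbb C^n$ be bounded and open, and let $\lambda\in U$. Let $F$ be holomorphic near $\overline U$, with $\Sigma(F)\cap\overline U\subset\{\lambda\}$. There is a number $c_\lambda(F)\in\mathbb C^*$, the tame symbol, depending only on the germ of $F$ at $\lambda$, such that*
$$Q_U(F_k)\longrightarrow c_\lambda(F)$$
*whenever holomorphic maps $F_k:U\to\mathbb C^{n+1}\setminus\{0\}$ converge uniformly to $F$.*

**(b)** *Let $F$ be holomorphic near $\operatorname{Sp}A$, with $\Sigma(F)\cap\operatorname{Sp}_eA=\emptyset$. Let $\Omega$ be the interior of $\operatorname{Sp}A$. Then $\Sigma(F)\cap\operatorname{Sp}A$ is finite, and*
$$
\operatorname{JT}\big(K(h(A));f(A),g(A)\big)=\prod_{\lambda\in\Sigma(F)\cap\Omega}c_\lambda(F)^{\operatorname{Ind}(A-\lambda)} .
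$$

The version of (a) for holomorphic families $F_w$, also stated in [KN], follows by taking sequences $w_k\to0$.

### Previous proofs

Carey and Pincus [CP] proved the formula for Toeplitz operators on the disc. Migler [M1, M2] treated pairs of operators by identifying their joint torsion with a determinant invariant on algebraic $K_2$. For general $n$, the only proof I know is that of [KN]. It has two substantial inputs.

1. **Continuity and analyticity of joint torsion.** These come from the 50-page paper [KN2], which develops perturbation isomorphisms and determinant line bundles for Fredholm complexes.
2. **The local index theorem** of [KN1], for zeros of arbitrary multiplicity, together with an action of the local ring $\mathcal O_\lambda$ on Koszul cohomology.

### What is new

The first input is replaced by Proposition 4, whose proof compares two finite determinants. That proposition allows us to perturb until all zeros are simple. The second input is then needed only at simple zeros, where a straight-line homotopy proves it. No result of [KN], [KN1] or [KN2] is used. Section 6, which is not needed for Theorem 1, proves a conjecture from the introduction of [KN].

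I keep two ideas from [KN]: perturbing to an acyclic complex, and using Toeplitz operators to produce $c_\lambda$. Statements (a) and (c) of Lemma 5 are known from [KN1], and the use of an auxiliary tuple in its proof is a form of that paper's analytic localization. Torsion of based complexes [Mi] and finite-dimensional reduction of Fredholm complexes [S] are classical; what we need about them is proved below.

### Background

Besides elementary homological algebra and Sard's theorem, we use two standard facts.

**(T)** *Taylor's functional calculus* ([T]; [EP, Chapter 2]). For open $U\supset\operatorname{Sp}A$, the map $\psi\mapsto\psi(A)$ is a continuous unital homomorphism $\mathcal O(U)\to\mathcal L(\mathcal H)$ with $z_j\mapsto A_j$. For holomorphic $\varphi:U\to\mathbb C^m$,
$$\operatorname{Sp}\varphi(A)=\varphi(\operatorname{Sp}A),\qquad \operatorname{Sp}_e\varphi(A)=\varphi(\operatorname{Sp}_eA).$$
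The second identity is already needed to define the left side of Theorem 1(b).

**(M)** *Multiplicities* ([GR]; [AGV, §5]). A compact analytic subset of an open set in $\mathbb C^n$ is finite. If $\mu$ is an isolated zero of a holomorphic map $\varphi$ from an open subset of $\mathbb C^n$ to $\mathbb C^n$, then for small regular values $\eta$ the map $\varphi-\eta$ has exactly $m_\mu(\varphi)$ zeros near $\mu$.

Recall also three properties of Koszul complexes. Adjoining an operator to a tuple amounts to taking a mapping cone. Each member of a tuple acts as zero on its cohomology. An invertible linear change of the tuple gives an isomorphic complex.

## 2. Joint torsion and the torsion of a cone

For a degree-zero automorphism $g$ of a finite-dimensional graded space $V$, put
$$\operatorname{sdet}(g|V)=\det(g|V^+)/\det(g|V^-).$$
Letters such as $a,b,l,w$ denote lists of vectors, or their wedge products. A bracket $[a,b,\dots]$ denotes a fixed volume form evaluated on the concatenated list.

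### The definition

The cone of an endomorphism $g$ of a complex $Y$ is $C_g=Y[1]\oplus Y$, with
$$d(y,y')=(-dy,\;gy+dy'),\qquad i(y')=(0,y'),\qquad p(y,y')=y .$$
Suppose that $Y$ is Fredholm, and put $V=H(Y)$ and $W=H(C_g)$. There is an exact triangle
$$V\xrightarrow{\,g\,}V\xrightarrow{\,i\,}W\xrightarrow{\,p\,}V[1].$$
Choose bases $a^\pm$, $b^\pm$, $c^\pm$ of complements of $\ker g\subset V^\pm$, $\ker i\subset V^\pm$, $\ker p\subset W^\pm$, respectively. The torsion of the triangle is the following element of $\det W^+\otimes(\det W^-)^*$, which is independent of these choices:

$$
\theta(g|Y)=\frac{[a^+,pc^-]\,[ga^-,b^-]}{[ga^+,b^+]\,[a^-,pc^+]}\;(ib^+\wedge c^+)\otimes(c^-\wedge ib^-)^* . \tag{1}
$$

Now let $f,g$ be commuting endomorphisms of a complex $X$, with $C_f$ and $C_g$ Fredholm. Let $C_{f,g}$ be the cone of $g$ on $C_f$. The map $(x_1,x_2,x_3,x_4)\mapsto(-x_1,x_3,x_2,x_4)$ identifies it with the cone of $f$ on $C_g$. The *joint torsion* is
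$$\operatorname{JT}(X;f,g)=\theta(g|C_f)\big/\theta(f|C_g)\in\mathbb C^* .$$

This agrees with [KN, §2], including the sign. Let $\alpha^\pm$ and $\beta^\pm$ be the lengths of $a^\pm$ and $b^\pm$, so that $c^\pm$ has length $\beta^\mp$. The formula in [KN] uses the orders $(pc^-,a^+)$, $(pc^+,a^-)$, $(ib^-,c^-)$ and the sign exponent
$$
\begin{aligned}
&\beta^+(\alpha^-+\alpha^+)+\alpha^-(\beta^-+\beta^+)+\beta^+(\beta^++\beta^-)+\beta^-\\
&\qquad\equiv\alpha^+\beta^++\alpha^-\beta^-+\beta^+\beta^-+\dim W^+\pmod 2 .
\end{aligned}
$$
The first three terms account for the three reorderings. The last is the same for both triangles and cancels in $\operatorname{JT}$.

### Finite-dimensional cones

Let $E$ be a finite-dimensional complex with volume forms on $E^\pm$. Let $w^\pm$ be cocycles representing bases of $H^\pm(E)$. Choose bases $l^\pm$ of complements of $\ker d$ in $E^\pm$, and put
$$
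\tau(E;w)=\frac{[dl^+,\,l^-,\,w^-]}{[l^+,\,dl^-,\,w^+]} .
$$
A change of $l^\pm$ multiplies numerator and denominator by the same factor, so $\tau(E;w)$ does not depend on $l$. Likewise, $\tau(E;w)\,w^+\otimes(w^-)^*$ does not depend on $w$. If $E$ is acyclic, we write $\tau(E)$.

If $E$ is the cone of an endomorphism of a finite-dimensional complex $V$, then $E^\pm=V^\mp\oplus V^\pm$ are both copies of $V$. We give them the same volume form.

**Lemma 2.** *Let $g$ be an endomorphism of a finite-dimensional complex $V$.*

**(a)** *If $V$ has zero differential, then $\theta(g|V)=\tau(C_g;w)\,w^+\otimes(w^-)^*$.*

**(b)** *If $C_g$ is acyclic, then $\tau(C_g)=\operatorname{sdet}(g|H(V))^{-1}$.*

*Proof.* (a) Take $l^\pm=(a^\mp,0)$. Let $w^+$ be the list $ib^+,c^+$, and $w^-$ the list $c^-,ib^-$. Then
$$\tau(C_g;w)=\frac{[ga^-,a^+,pc^-,b^-]}{[a^-,ga^+,b^+,pc^+]}.$$
Even and odd vectors occupy the same positions in the two lists, so this is the scalar in (1).

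(b) When $g$ is replaced by $g+t$, both sides are continuous at $t=0$, since the same $l^\pm$ serve for all small $t$. We may therefore assume that $g$ is invertible on $V$. Take $l^\pm=(v^\mp,0)$, where $v^\pm$ are bases of $V^\pm$. Then
$$\tau(C_g)=\frac{[gv^-,v^+]}{[v^-,gv^+]}=\operatorname{sdet}(g|V)^{-1}.$$
The contributions of $V/\ker d$ and $\operatorname{im}d$ cancel, because $d$ is an odd isomorphism between them commuting with $g$. Hence $\operatorname{sdet}(g|V)=\operatorname{sdet}(g|H(V))$. ∎

## 3. Joint torsion as a limit

Let $(Y,d)$ be a Fredholm complex of Hilbert spaces. The range of $d$ has finite codimension in $\ker d$, so it is closed. Hence
$$Y=V\oplus L\oplus dL,\qquad L=(\ker d)^\perp,\qquad V=\ker d\ominus\operatorname{im}d\cong H(Y).$$
Let $\pi$ be the projection onto $V$. Let $\gamma$ be the inverse of $d:L\to dL$, extended by zero on $V\oplus L$. Then $d\gamma+\gamma d=1-\pi$. In particular, we have the Künneth formula $H(Y\otimes Y')=H(Y)\otimes H(Y')$ for every complex $Y'$ of Hilbert spaces.

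**Lemma 3.** *Let $d_k$ be differentials on $Y$ converging to $d$ in norm. For large $k$, there are invertible degree-zero operators $u_k\to1$ and differentials $\delta_k\to0$ on $V$ such that*
$$u_k^{-1}d_ku_k=\delta_k\oplus d\quad\text{on }V\oplus(L\oplus dL).$$
*In particular, being Fredholm is an open condition, and the index is locally constant.*

*Proof.* The operators $\gamma d_k|_L:L\to L$ tend to the identity. Define
$$u_k=1-(\gamma d_k|_L)^{-1}\gamma d_k\ \text{ on }V,\qquad u_k=1\ \text{ on }L,\qquad u_k=d_k\gamma\ \text{ on }dL .$$
Then $u_k\to1$, and $d_ku_k=u_kd$ on $L\oplus dL$. Moreover, $u_kV=\ker\gamma\cap\ker\gamma d_k$, and this subspace is $d_k$-invariant because $d_k^2=0$. ∎

**Proposition 4.** *Let $f,g$ be commuting endomorphisms of a complex $(X,d)$ of Hilbert spaces, with $C_f$ and $C_g$ Fredholm. Let $(d_k,f_k,g_k)$ be data of the same kind on the same graded space, converging in norm to $(d,f,g)$. If every $C_{f_k,g_k}$ is acyclic, then*
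$$
\operatorname{JT}(X;f,g)=\lim_{k\to\infty}\frac{\operatorname{sdet}(f_k|H(C_{g_k}))}{\operatorname{sdet}(g_k|H(C_{f_k}))}.
$$

*Proof.* We write $d_k$ also for the differentials of the various cones.

*Step 1: the common factor.* Apply Lemma 3 to $C_{f,g}$. It gives acyclic differentials $\varepsilon_k$ on $W=H(C_{f,g})$ and chain maps
$$e_k:(W,\varepsilon_k)\to C_{f_k,g_k},$$
which converge to a map that chooses cocycle representatives. Fix bases $w^\pm$ of $W^\pm$ and give them volume one. Put $\omega=w^+\otimes(w^-)^*$ and $\rho_k=\tau(W,\varepsilon_k)$. We shall show that

$$
\rho_k^{-1}\operatorname{sdet}(g_k|H(C_{f_k}))^{-1}\,\omega\longrightarrow\theta(g|C_f). \tag{2}
$$

The same argument applies with $f$ and $g$ exchanged and *with the same $\rho_k$*. Dividing the two limits proves the proposition.

*Step 2: reduction to a finite-dimensional cone.* Apply Lemma 3 to $Y=C_f$. Transporting all maps by $u_k$ changes none of their limits. So we may assume that $C_{f_k}$ has differential $\delta_k\oplus d$. Then $\pi$ commutes with $d_k$, and $d_k\gamma+\gamma d_k=1-\pi$.

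Let $E_k$ be the cone of $\pi g_k|_V$ on $(V,\delta_k)$, and let $E$ be the limiting cone, on $(V,0)$. Define
$$q_k:C_{f_k,g_k}\to E_k,\qquad q_k(y,y')=(\pi y,\;\pi y'+\pi g_k\gamma y).$$
This is a chain map, since
$$(q_kd_k-d_kq_k)(y,y')=\big(0,\;\pi g_k(1-\pi-\gamma d_k-d_k\gamma)y\big)=0 .$$
Its limit $q$ satisfies $qi=i\pi$ and $pq=\pi p$. By the five lemma, $q$ identifies the exact triangles of $C_{f,g}$ and $E$. Put $j_k=q_ke_k$ and $j=\lim j_k$. Lemma 2 gives

$$
\theta(g|C_f)=\tau(E;jw)\,\omega,\qquad \tau(E_k)=\operatorname{sdet}(g_k|H(C_{f_k}))^{-1}. \tag{3}
$$

*Step 3: comparison of determinants.* Choose lists $l^\pm$ for $E$ as in the definition of $\tau$. By continuity, $(l^+,d_kl^-,j_kw^+)$ and $(d_kl^+,l^-,j_kw^-)$ are bases of $E_k^+$ and $E_k^-$ for large $k$.

Fix such a $k$, and choose bases $x^\pm$ of complements of $\ker\varepsilon_k$ in $W^\pm$. Then $(x^+,\varepsilon_kx^-)$ and $(\varepsilon_kx^+,x^-)$ are bases of $W^+$ and $W^-$, and
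$$\rho_k=[\varepsilon_kx^+,x^-]\big/[x^+,\varepsilon_kx^-].$$
Substitute these bases for $w^\pm$, and use $j_k\varepsilon_k=d_kj_k$. We see that the lists $(l^\pm,j_kx^\pm)$, together with their images under $d_k$, form a basis of $E_k$. They can therefore be used to compute its torsion:
$$
\tau(E_k)=\frac{[d_kl^+,\;j_k\varepsilon_kx^+,\;l^-,\;j_kx^-]}{[l^+,\;j_kx^+,\;d_kl^-,\;j_k\varepsilon_kx^-]}
=\rho_k\,\frac{[d_kl^+,\;l^-,\;j_kw^-]}{[l^+,\;d_kl^-,\;j_kw^+]} .
$$
For the second equality, interchange the two middle blocks in both brackets; the resulting signs are equal. The last fraction tends to $\tau(E;jw)$. Together with (3), this proves (2). ∎

## 4. Simple zeros

Let $D$ be the open polydisc with centre $\lambda$ and radius $r$. Its *Toeplitz tuple* is $S=\lambda+r(T_{z_1},\dots,T_{z_n})$, acting on the Hardy space $\mathcal K=H^2(\mathbb D)^{\otimes n}$. The one-variable case and the Künneth formula show that:

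- for $\mu\notin\overline D$, the complex $K(S-\mu)$ is acyclic;
- for $\mu\in D$, its cohomology is the line in degree $0$ spanned by the constant function $1$.

Thus $\operatorname{Sp}S=\overline D$, $\operatorname{Sp}_eS\subset\partial D$, and $\operatorname{Ind}(S-\mu)=1$ on $D$. On $\mathcal H\otimes\mathcal K$ we abbreviate $A\otimes1$ to $A$, $1\otimes S$ to $S$, and so on.

**Lemma 5.** *Let $\varphi$ be a $\mathbb C^m$-valued map, holomorphic near $\operatorname{Sp}A$ and without zeros on $\operatorname{Sp}_eA$. Put $B=\varphi(A)$ and $Z=Z(\varphi)\cap\operatorname{Sp}A$. Let $H(B)_\mu$ be the generalized joint $\mu$-eigenspace of $A$ on the finite-dimensional space $H(B)$.*

**(a)** *The set $Z$ is finite, and $H(B)=\bigoplus_{\mu\in Z}H(B)_\mu$. If $\psi$ is holomorphic near $\operatorname{Sp}A$, the only eigenvalue of $\psi(A)$ on $H(B)_\mu$ is $\psi(\mu)$.*

**(b)** *If $Z\cap\partial D=\emptyset$, then $\xi\mapsto\xi\otimes1$ induces an isomorphism*
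$$\textstyle\bigoplus_{\mu\in Z\cap D}H(B)_\mu\;\cong\;H(B,A-S).$$

**(c)** *If $m=n$, $\lambda\in Z$ and $\varphi'(\lambda)$ is invertible, then $\chi(H(B)_\lambda)=\operatorname{Ind}(A-\lambda)$.*

*Proof.* (a) Let $T$ be a commuting tuple that commutes with $B$. We claim that $H(B,T)\ne0$ exactly when $0$ is a joint eigenvalue of $T$ on $H(B)$.

Adjoin the $T_j$ to $B$ one at a time, and follow the generalized joint $0$-eigenspace of $T$ in cohomology. By the exact triangle, the new eigenspace is an extension of the kernel by the cokernel of $T_j$ on the old one. Since $T_j$ is nilpotent there, the new eigenspace vanishes exactly when the old one does. At the end $T$ acts as zero, so the eigenspace is all of $H(B,T)$. This proves the claim.

Take $T=(A-\mu,\psi(A)-t)$. By (T), the joint eigenvalues of $(A,\psi(A))$ on $H(B)$ are exactly the points $(\mu,\psi(\mu))$ with $\mu\in Z$. This proves (a).

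(b) Let $A$ act on a finite-dimensional space $N$ with a single joint eigenvalue $\mu$. Consider the Koszul complex of $A-S$ on $N\otimes\mathcal K$. If $\mu\notin\overline D$, it is acyclic. If $\mu\in D$, then $\xi\mapsto\xi\otimes1$ is a quasi-isomorphism from $N$ to it. For $\dim N=1$ these are the facts listed above, and the general case follows by triangularization and the five lemma.

Now view $K(B,A-S)$ as a double complex. Its cohomology in the $B$-direction is the Koszul complex of $A-S$ on $H(B)\otimes\mathcal K$. The cohomology of that complex is $\bigoplus_{\mu\in Z\cap D}H(B)_\mu$, concentrated in one column. The spectral sequence therefore degenerates, which gives (b).

(c) For $0\le t\le1$, put
$$\varphi_t(z)=t\varphi(z)+(1-t)\varphi'(\lambda)(z-\lambda).$$
This equals $\varphi'(\lambda)(z-\lambda)+O(|z-\lambda|^2)$ uniformly in $t$. So we can choose $D$, centred at $\lambda$, such that $\lambda$ is the only zero of each $\varphi_t$ in $\overline D$. Put $R_t=(\varphi_t(A),A-S)$. For every $\mu\in\mathbb C^n$, a linear change of the tuple gives
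$$K(R_t,\,S-\mu)\;\cong\;K(\varphi_t(A),\,A-\mu)\otimes K(S-\mu).$$
If $\mu\notin\overline D$, the second factor is acyclic. If $\mu\in\overline D\setminus\{\lambda\}$, the first is acyclic by (T). If $\mu=\lambda$, both are Fredholm. Hence no point $(0,\mu)$ lies in $\operatorname{Sp}_e(R_t,S)$.

By (T), applied to a coordinate projection, $R_t$ is Fredholm. Its index is independent of $t$ by Lemma 3. By (b), this index is $\chi(H(B)_\lambda)$ at $t=1$ and $\operatorname{Ind}(A-\lambda)$ at $t=0$. ∎

## 5. Proof of Theorem 1

Call $F=(h,f,g)$ *generic* if it has no zero and $0$ is a regular value of both $(h,f)$ and $(h,g)$. For any holomorphic $F$, Sard's theorem shows that $F-\eta$ is generic for almost all $\eta\in\mathbb C^{n+1}$.

Let $A$ and $F$ be as in Theorem 1(b). Let generic maps $F_k=(h_k,f_k,g_k)$ converge uniformly to $F$ on a neighbourhood of $\operatorname{Sp}A$. By (T), $F_k(A)\to F(A)$ in norm and $K(F_k(A))$ is acyclic. For large $k$, the set $\Sigma(F_k)$ misses $\operatorname{Sp}_eA$. Proposition 4 and Lemma 5(a),(c) therefore give

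$$
\operatorname{JT}\big(K(h(A));f(A),g(A)\big)=\lim_{k\to\infty}
\frac{\prod_{\mu\in Z(h_k,g_k)\cap\operatorname{Sp}A}f_k(\mu)^{\operatorname{Ind}(A-\mu)}}
{\prod_{\nu\in Z(h_k,f_k)\cap\operatorname{Sp}A}g_k(\nu)^{\operatorname{Ind}(A-\nu)}} . \tag{4}
$$

**Proof of (a).** Choose a polydisc $D$ centred at $\lambda$ with $\overline D\subset U$. Let $S$ be its Toeplitz tuple, and put
$$c=\operatorname{JT}\big(K(h(S));f(S),g(S)\big)\in\mathbb C^*.$$
The maps $(h,f)$ and $(h,g)$ are bounded away from zero on $\overline U\setminus D$. So for large $k$ the set $\Sigma(F_k)$ lies in $D$. It is then compact and analytic, hence finite.

If the $F_k$ are generic, then (4) with $A=S$ says that $Q_U(F_k)\to c$. In general, (M) lets us choose $|\eta_k|<1/k$ such that $F_k-\eta_k$ is generic and
$$|Q_U(F_k-\eta_k)-Q_U(F_k)|<1/k .$$
Hence again $Q_U(F_k)\to c$.

Finally, compute $c$ from a generic sequence $F-\eta_k$ with $\eta_k\to0$. The sets $\Sigma(F-\eta_k)\cap U$ eventually lie in any given neighbourhood of $\lambda$. So $c$ is unchanged when $U$ is shrunk, and it depends only on the germ of $F$.

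**Proof of (b).** The set $\Sigma(F)\cap\operatorname{Sp}A$ is finite by Lemma 5(a). Around its points choose polydiscs $D_\lambda$ whose closures are disjoint, lie in the domain of $F$, and miss $\operatorname{Sp}_eA$.

By Lemma 3, $\operatorname{Ind}(A-\mu)$ is constant on each $\overline{D_\lambda}$. If this constant is nonzero, then $\overline{D_\lambda}\subset\operatorname{Sp}A$. In that case $\lambda\in\Omega$ and $\Sigma(F)\cap\overline{D_\lambda}=\{\lambda\}$, so (a) applies to $D_\lambda$.

Take generic $F_k=F-\eta_k$ with $\eta_k\to0$. By compactness, $\Sigma(F_k)\cap\operatorname{Sp}A\subset\bigcup_\lambda D_\lambda$ for large $k$. The fraction in (4) is then
$$\prod_{\lambda:\ \operatorname{Ind}(A-\lambda)\neq0}Q_{D_\lambda}(F_k)^{\operatorname{Ind}(A-\lambda)} .$$
By (a), it converges to the asserted product. ∎

## 6. The localized joint torsion

Let $\mathcal H_\lambda$ be the localization of the $\mathcal O(\operatorname{Sp}A)$-module $\mathcal H$ at the prime ideal of functions vanishing at $\lambda$. The following formula is conjectured in the introduction of [KN].

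**Corollary 6.** *Under the hypotheses of Theorem 1(b), for each $\lambda\in\Sigma(F)\cap\operatorname{Sp}A$,*
$$\operatorname{JT}\big(K(h,\mathcal H_\lambda);f,g\big)=c_\lambda(F)^{\operatorname{Ind}(A-\lambda)},$$
*where the right side is read as $1$ if the index is zero.*

*Proof.* Keep $D_\lambda$ and $F_k$ from the last proof, and let $S$ be the Toeplitz tuple of $D_\lambda$. Let $\varphi$ be any of $(h,f)$, $(h,g)$ and $F$.

Localization is exact, so Lemma 5(a) identifies the cohomology of $K(\varphi,\mathcal H_\lambda)$ with the summand $H(\varphi(A))_\lambda$. Lemma 5(b) identifies this summand with $H(\varphi(A),A-S)$. Both identifications are induced by chain maps out of $K(h(A))$ that commute with $f$ and $g$, so they respect both exact triangles. Hence
$$\operatorname{JT}\big(K(h,\mathcal H_\lambda);f,g\big)=\operatorname{JT}\big(K(h(A),A-S);f(A),g(A)\big).$$
Apply Proposition 4 to the right side, using the maps $F_k$. By Lemma 5, the quotient of determinants equals $Q_{D_\lambda}(F_k)^{\operatorname{Ind}(A-\lambda)}$ for large $k$, again read as $1$ if the index is zero. Theorem 1(a) finishes the proof. ∎
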